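# Record statistics for a discrete-time random walk with correlated steps of any strength

Claude

*Autonomous unpublished manuscript*

*Abstract*

Record events are analysed for a family of random walks with long-term memory, including the elephant random walk, in which a parameter $\alpha$ sets the strength of the step correlations. The distribution of the number of records is known exactly at $\alpha=0$ and $\alpha=1$, where paths can be counted. Here its local asymptotic form is proved for every $0<\alpha<1$. For $\alpha>1/2$, the probability that exactly $M$ records ever occur decays as $M^{-2\alpha}$, with an identified amplitude. The mean number of records up to time $T$ is obtained to three terms, of orders $T^\alpha$, $T^{1-\alpha}\log T$ and $T^{1-\alpha}$. At $\alpha=1/2$ a doubly logarithmic correction appears.

## 1. Introduction

The theory of records for random walks with independent steps rests on the renewal structure of the record times [1, 2]. That structure is lost when the steps have long-term memory. A natural model in which to study the consequences starts at $\Delta_0=0$ and evolves by $\Delta_{n+1}=\Delta_n+\sigma_{n+1}$, where

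$$P(\sigma_{n+1}=\pm1\mid\Delta_0,\dots,\Delta_n)=\frac12\left[1\pm\frac{\alpha\Delta_n}{N+n}\right].\tag{1}$$

Here $N\ge0$. When $N=0$ the first step is taken to be fair, and (1) is the elephant random walk [3] with memory parameter $(1+\alpha)/2$. Counting the initial position as a record, the number of upper records in $[0,T]$ is $M=1+\max_{n\le T}\Delta_n$. Its distribution is denoted by $P_T(M)$, and $P_\infty(M)=\lim_{T\to\infty}P_T(M)$.

Kearney [4] solved the case $\alpha=1$, $N>0$, in which paths with the same end points have equal weight. If $f$ is the density of $L=\lim\Delta_n/n$, and $L^+=\max(L,0)$, his formulae give

$$P_\infty(M)\sim\tfrac12f(0)M^{-2},\qquad\langle M\rangle=\langle L^+\rangle T+\tfrac12f(0)\log T+O(1).\tag{2}$$

For $0<\alpha<1$ the weights depend on the whole path, and he left open even the behaviour for large $T$. That asymptotic problem is the subject of this paper.

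Define the scale

$$w_n=\begin{cases}n^{1/2},&\alpha<\frac12,\\ [n\log(n+1)]^{1/2},&\alpha=\frac12,\\ n^\alpha,&\alpha>\frac12,\end{cases}\tag{3}$$

and let $f$ be the limiting density of $\Delta_n/w_n$. It is a centred Gaussian for $\alpha\le1/2$, of unit variance at $\alpha=1/2$. For $\alpha>1/2$ it is the density of the almost sure limit $L=\lim\Delta_n/n^\alpha$. With $W$ a standard Brownian motion, put, for $\alpha\ge1/2$ and $x>0$,

$$\Psi(x)=\Big\langle\sup_{0<t\le1}\big[W(v(t))-x(t^{-\alpha}-1)\big]\Big\rangle,\qquad v(t)=\int_t^1s^{-2\alpha}ds.\tag{4}$$

Three results will be proved, for every $N\ge0$ and arbitrary fixed $\delta,K>0$.

*The distribution.* For $1/2\le\alpha<1$ the function $\Psi$ is continuously differentiable, and as $T\to\infty$

$$P_T(M)\sim\frac1{w_T}\,f\!\left(\frac M{w_T}\right)\Phi\!\left(\frac M{\sqrt T}\right),\qquad\Phi=1-\Psi',\tag{5}$$

uniformly for $\delta\sqrt T\le M\le Kw_T$. When $\alpha>1/2$ the lower restriction can be replaced by $M\to\infty$, at any rate. For $0<\alpha<1/2$ one has instead $\sqrt T P_T(M)-\varphi(M/\sqrt T)\to0$, uniformly for $\delta\le M/\sqrt T\le K$. Here $\varphi$ is the continuous density of $\sup_{t\le1}t^\alpha W\big(t^{1-2\alpha}/(1-2\alpha)\big)$.

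*Saturation.* For $1/2<\alpha<1$, as $M\to\infty$,

$$P_\infty(M)\sim(2\alpha-1)^{1-\alpha}\kappa_\alpha f(0)\,M^{-2\alpha},\qquad\kappa_\alpha=\Big\langle\sup_{s\ge0}\big[W(s)-s^{\alpha/(2\alpha-1)}\big]\Big\rangle.\tag{6}$$

*The mean.* For $1/2\le\alpha<1$,

$$\langle M\rangle-\langle\Delta_T^+\rangle\sim\frac{f(0)}{2\alpha}\,\frac T{w_T}\log\frac{w_T}{\sqrt T}.\tag{7}$$

At $\alpha=1/2$ the right side is asymptotic to $[T/(8\pi\log T)]^{1/2}\log\log T$. For $\alpha>1/2$, more precisely,

$$\langle M\rangle=\langle L^+\rangle T^\alpha+\frac{2\alpha-1}{4\alpha}f(0)\,T^{1-\alpha}\log T+A\,T^{1-\alpha}+o(T^{1-\alpha}),\tag{8}$$

where

$$A=f(0)\left[\int_0^\infty\Big(\Psi(x)-\frac{\mathbf 1_{x>1}}{2\alpha x}\Big)dx-\frac1{4\alpha-2}\right]+\frac1{2\alpha}\int_0^\infty\frac{f(y)-f(0)\mathbf 1_{y<1}}{y}\,dy.\tag{9}$$

Several related results are known for $N=0$. The limit theorems of [5-7] give the weak limit of $M/w_T$, which is not claimed as new. Local limit theorems for the position are proved in [8, 9], and the positivity and smoothness of $f$ in [10]. In the physics literature, survival near an absorbing wall is studied in [11], and a scaling theory of record ages is given in [12].

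The closest work concerns exit from a symmetric interval, studied by Qin [13] and Mohamed [14], and the last return to the origin, studied by Trinas [15]. These papers find tail probabilities governed by the rare walks that remain at distance of order $\sqrt n$ from the origin, with the same factor $f(0)$ in [14, 15]. The first-passage tail derived in Section 3 is a one-sided counterpart of the profiles in [13, 14]. Results (5) and (6) require in addition the probability of a single value of the maximum, and (8) requires control of every scale up to $T^\alpha$. To our knowledge, (5)-(9) are new for $N=0$ as well.

Section 2 collects properties of the model, including a time reversal that takes the place of path counting. Sections 3 and 4 treat the distribution and the mean of the number of records. Section 5 considers records of unlimited duration, and Section 6 concludes.

## 2. Key properties of the model

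Throughout, $0<\alpha<1$ and $b_n=N+n$. Positive constants $C,c$ may depend on $\alpha,N,\delta,K$, and $n_0$ is a sufficiently large fixed time. The symbol $\eta_n$ denotes a quantity that tends to zero and is $O(n^{-c})$ when $\alpha>1/2$. Set

$$a_n=\frac{\Gamma(b_n+\alpha)}{\Gamma(b_n)},\qquad r_n=\frac{\Gamma(b_n-\alpha)}{\Gamma(b_n)},\qquad e_n=\frac{\Gamma(b_n-\alpha)}{\Gamma(b_n-2\alpha)}.\tag{10}$$

These equal $n^\alpha$, $n^{-\alpha}$ and $n^\alpha$ respectively, up to factors $1+O(1/n)$.

*Scaling limits.* As in [6, 7], $\Delta_n/a_n$ is a martingale. Its increments are bounded by $2/a_{n+1}$ and have conditional variance $[1-(\alpha\Delta_n/b_n)^2]/a_{n+1}^2$. Hence $\langle\Delta_n^2\rangle\le Cw_n^2$.

For $\alpha>1/2$ the martingale converges, and $\langle(\Delta_n/n^\alpha-L)^2\rangle\le Cn^{1-2\alpha}$. For $\alpha\le1/2$ it has bounded increments and a divergent bracket, so it is unbounded above and $P_\infty(M)=0$.

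The martingale invariance principle [16] states that martingales with uniformly vanishing jumps, whose brackets converge in probability to a continuous deterministic clock, converge to Brownian motion run with that clock. It gives the Gaussian limits for $\alpha\le1/2$. It also shows that a walk started from $\Delta_n=k$, with $n/R\to t>0$ and $k/\sqrt R\to y$, satisfies

$$\frac{\Delta_{\lfloor sR\rfloor}}{\sqrt R}\ \Rightarrow\ X_s=s^\alpha\Big[yt^{-\alpha}+\int_t^su^{-\alpha}dW(u)\Big].\tag{11}$$

For $\alpha<1/2$ this also holds from $t=y=0$. For $\alpha>1/2$, Doob's inequality extends the convergence, after division by $s^\alpha$, to the whole range $t\le s\le\infty$.

*The propagator.* Let $p_n(k)=P(\Delta_n=k)$. We need, uniformly in $k\equiv n\pmod2$,

$$p_n(k)\le\frac C{w_n}\Big(1+\frac{|k|}{w_n}\Big)^{-2/3},\qquad p_n(k)=\frac2{w_n}\Big[f\Big(\frac k{w_n}\Big)+O(\eta_n)\Big],\tag{12}$$

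with $f$ bounded and Hölder continuous of order $1/2$. The following proof covers all $N$ and $\alpha$. It combines the difference recurrence used in [8] with Nash's argument [17].

From (1),

$$p_{n+1}(k)=\frac{b_n+\alpha(k-1)}{2b_n}\,p_n(k-1)+\frac{b_n-\alpha(k+1)}{2b_n}\,p_n(k+1).\tag{13}$$

The differences $d_n(k)=p_n(k+1)-p_n(k-1)$ therefore obey

$$d_{n+1}(k)=\pi_k^+d_n(k-1)+\pi_k^-d_n(k+1),\qquad\pi^\pm_k=\frac{b_n-2\alpha\pm\alpha k}{2b_n}.$$

Here $\pi_k^++\pi_k^-=1-2\alpha/b_n$ and $\pi_{k+1}^++\pi_{k-1}^-=1-\alpha/b_n$. Also $\pi_k^\pm\ge(1-\alpha)/4$ for $|k|\le n+2$ and $n\ge n_0$.

Put $E_n=\sum_kd_n(k)^2$ and $D_n=\sum_k[d_n(k+1)-d_n(k-1)]^2$. Squaring and summing gives

$$E_{n+1}\le\varrho_nE_n-cD_n,\qquad\varrho_n=(1-\alpha/b_n)(1-2\alpha/b_n).$$

The Fourier transform of $p_n$ is bounded by one. Splitting Parseval's integral at frequency $h$ gives $E_n\le Ch^3+D_n/h^2$ for all $h>0$, whence $D_n\ge cE_n^{5/3}$. It follows that $E_{n+1}^{-2/3}\ge\varrho_n^{-2/3}E_n^{-2/3}+c$, and by iteration

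$$E_n^{-2/3}\ge c\sum_{n_0<i\le n}(n/i)^{2\alpha}\ge cw_n^2.$$

The Cauchy-Schwarz inequality now yields, for sites of equal parity,

$$|p_n(k)-p_n(l)|\le Cw_n^{-3/2}|k-l|^{1/2}.\tag{14}$$

For $k\ge0$, averaging over $R$ consecutive admissible sites gives

$$p_n(k)\le P(\Delta_n\ge k)/R+Cw_n^{-3/2}(R-1)^{1/2}.$$

Chebyshev's inequality, with $R=\lceil w_n(1+k/w_n)^{-4/3}\rceil$, proves the first part of (12).

Next let $f_n$ interpolate the values $w_np_n(k)/2$ linearly between the points $k/w_n$. These probability densities are uniformly Hölder by (14), and they converge weakly. Smoothing with a triangular kernel of width $h$ bounds $\sup|f_n-f_{n'}|$ by $Ch^{1/2}$ plus $Ch^{-2}$ times the bounded-Lipschitz distance between the two laws. For $\alpha>1/2$ that distance is $O(n^{1/2-\alpha})$ when $n'\ge n$. This proves the rest of (12).

*The reversed walk.* Put $g_n=p_n/r_n$. By (13), $g_{n+1}(k)$ is an average of $g_n(k-1)$ and $g_n(k+1)$. Define accordingly a chain running backwards in time, for $n\ge n_0$, by

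$$\hat P(Y_n=k\mp1\mid Y_{n+1}=k)=\frac12\Big[1\pm\frac{\alpha k}{b_n-\alpha}\Big].\tag{15}$$

The chain is killed as soon as $|Y_n|>n$, where $g_n$ vanishes. Write $\hat P_{n,k}$ and $\hat E_{n,k}$ for its law and expectation when started from $Y_n=k$. A similar backward chain appears in [18], and time reversal of the diffusion (11) is used in [14].

Multiplying transition probabilities gives, for every path,

$$P(\Delta_i=k_i,\ j\le i\le n)=r_n\,g_j(k_j)\,\hat P_{n,k_n}(Y_i=k_i,\ j\le i\le n).\tag{16}$$

Both $g_j(Y_j)$ and $Y_j/e_j$, stopped on killing, are martingales in decreasing $j$. Given the past, each increment of the second takes two values a distance $2/e_j$ apart.

A first consequence is that $f>0$ everywhere when $\alpha>1/2$. Suppose $|k|\le Kn^\alpha$, and choose $n_1$ so large that $\sum_{j\ge n_1}e_j^{-2}\le1/2$ and $(K+2)e_j\le j$ for $j\ge n_1$. By Kolmogorov's inequality the reversed walk survives to time $n_1$ with probability at least $1/2$. Hence $g_n(k)$ is at least half the smallest positive value of $g_{n_1}$, and (12) gives the claim.

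A second consequence is the following bound, for $k<m$ and $m>n_0$:

$$\hat P_{n,k}(Y\text{ visits }m)\le\exp\Big[-\frac{2\alpha m(m-k)}{b_n-\alpha}\Big].\tag{17}$$

To prove it, put $V_j=\sum_{j\le i<n}e_i^{-2}$ and $\omega=\alpha me_n/(b_n-\alpha)$. One has $1/e_i-1/e_{i+1}=\alpha/[e_i(b_i-\alpha)]$, and $e_i/(b_i-\alpha)$ decreases for $i\ge n_0$. Therefore $m/e_j\ge m/e_n+\omega V_j$. By Hoeffding's lemma, $\exp(2\omega Y_j/e_j-2\omega^2V_j)$ is a supermartingale. It starts at $e^{2\omega k/e_n}$ and is at least $e^{2\omega m/e_n}$ at a visit to $m$, which proves (17).

For $\alpha\ge1/2$, the product $r_jw_j$ either converges to one or behaves as $\sqrt{\log j}$. For any fixed $\varepsilon>0$, (12) therefore gives

$$r_Tg_j(k)\le\frac C{w_T}\Big(1+\frac{|k|}{w_T}\Big)^{-2/3},\qquad\tfrac12\delta\sqrt T\le j\le T,\tag{18}$$

$$r_Tg_j(k)=\frac2{w_T}\Big[f\Big(\frac k{w_j}\Big)+O(\eta_T)\Big],\qquad\varepsilon T\le j\le T,\quad k\equiv j\ (\mathrm{mod}\ 2).\tag{19}$$

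*Comparison with biased walks.* A process with steps $\pm1$ and conditional mean step at least $\mu$ can be coupled to lie above the walk with independent steps of mean $\mu$. The analogous statement holds for upper bounds. Let $s_j(\mu)$ be the probability that this biased walk, started at zero, remains non-positive for $j$ steps. For $0<\mu\le1/2$,

$$s_j(\mu)\le\frac{Ce^{-\mu^2j/2}}{\sqrt{j+1}},\qquad s_j(-\mu)\le2\mu+\frac C{\sqrt{j+1}},\qquad\sum_{j\ge0}s_j(\mu)=\frac1\mu.\tag{20}$$

Put $\zeta=(1-\mu)/(1+\mu)$. The walk with mean $-\mu$ reaches the level $d>0$ within $J$ steps with probability at least

$$\zeta^d\big[1-d/(\mu J)\big].\tag{21}$$

These statements follow by comparing the path weights for the means $0$ and $\pm\mu$, and from the mean passage time $d/\mu$. Finally, the gambler's ruin formula gives

$$P(\text{hit }-\lambda\text{ before }+1)\ \begin{cases}=[1+O(\mu\lambda)]/(\lambda+1),&\text{mean }\pm\mu,\ \mu\lambda\le C,\\ \le C\mu e^{-2\mu\lambda},&\text{mean }+\mu,\ \mu\lambda\ge c.\end{cases}\tag{22}$$

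## 3. The distribution of the number of records

Let $\tau_m$ be the first passage time to level $m$. Let $q_{n,T}(m)$ be the probability that a walk at $m$ at time $n$ does not exceed $m$ up to time $T$. Then, for $T\le\infty$,

$$P_T(m+1)=\sum_{n\le T}P(\tau_m=n)\,q_{n,T}(m).\tag{23}$$

*Bounds on the two factors.* For $1\le m\le n$ and $0\le j\le n$,

$$P(\tau_m=n)\le\frac C{w_n}\Big(\frac1{\sqrt n}+\frac mn\Big),\qquad q_{n,n+j}(m)\le\frac{Ce^{-cm^2j/n^2}}{\sqrt{j+1}}.\tag{24}$$

It suffices to consider large $n$. The first bound follows from (12) if $m\ge n/8$. Otherwise, apply (16) over the last $\lfloor n/4\rfloor$ steps, during which there is no killing. The reversed walk must step down and then remain below $m$, where its mean step is at least $-2m/n$. Now use (12) and (20).

For the second bound, suppose first that $m\ge\sqrt n$ and take $\lambda=\lceil m/2\rceil$. Above $m-\lambda$ the mean step is at least $\mu=\alpha m/(2b_{2n})$. So $q_{n,n+j}(m)$ is at most $s_j(\mu)$ plus the probability in (22), and both satisfy the stated bound. If $m<\sqrt n$, argue in the same way with $\lambda=\lceil\sqrt n\rceil$ and mean step at least $-2/\sqrt n$.

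Suppose now that $m\le K\sqrt T$, and use (24) with $j=\min(n,T-n)$. For $n=tm^2\le T/2$, the term in (23) is at most

$$\frac{C}{m^2w_{m^2}}\,(t^{-1}+t^{-1/2})^2\,t^{-1/2}e^{-c/t},$$

which is integrable in $t$. For $n>T/2$ it is at most $Cw_T^{-1}[T(T-n+1)]^{-1/2}$. Hence

$$P_T(m+1)\le C/w_{m^2},\qquad1\le m\le K\sqrt T.\tag{25}$$

The same estimates control the terms with $n<\varepsilon m^2$, $n>m^2/\varepsilon$ or $n>(1-\varepsilon)T$. Their contribution to $w_{m^2}P_T(m+1)$ vanishes as $m\to\infty$ and then $\varepsilon\to0$.

*A substitute for the reflection principle.* Let $\alpha\ge1/2$, and define $B_T(m)=P(\tau_m\le T,\ \Delta_T<m)$. Decomposing at the last visit to $m$ and using (16) gives the exact formula

$$B_T(m)=r_T\sum_{k<m}\hat E_{T,k}\big[g_\rho(m);\ Y\text{ visits }m\big],\qquad m>n_0.\tag{26}$$

Here $k$ runs over the possible values of $\Delta_T$, and $\rho\ge m$ is the time of the first visit made by the reversed walk. With $x=m/\sqrt T$, three estimates follow:

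$$B_T(m)\le\frac{CT}{mw_T}\Big(1+\frac m{w_T}\Big)^{-2/3},\qquad x\ge\delta,\tag{27}$$

$$B_T(m)=\frac{\sqrt T}{w_T}\big[f(0)\Psi(x)+o(1)\big],\qquad\delta\le x\le K,\tag{28}$$

$$B_T(m)=\frac T{2\alpha mw_T}\Big[f\Big(\frac m{w_T}\Big)+O(x^{-1/2}+\eta_T)\Big],\qquad8\sqrt T\le m\le Kw_T.\tag{29}$$

The bound (27) is immediate from (17) and (18).

For (28), pass to a sequence along which $x$ converges, and start the reversed walk from $k\approx y\sqrt T$. The invariance principle, applied to $Y_j/e_j$, shows that $Y_{\lfloor tT\rfloor}/\sqrt T$ converges on $[\varepsilon,1]$ to $t^\alpha[y+W(v(t))]$. Outside a null set, for almost every $y$, this process reaches $x$ in $(0,1]$ exactly when the supremum in (4) exceeds $x-y$.

Visits with $\rho<\varepsilon T$ are negligible as $\varepsilon\to0$. Indeed, $Y_{\lfloor\varepsilon T\rfloor}\le m/2$ with probability close to one, and (17) then bounds the chance of a further visit by $e^{-c/\varepsilon}$. For the remaining visits, (19) gives $r_Tg_\rho(m)\sim2f(0)/w_T$. The sum over $k$ has spacing two and is dominated by means of (17) and (18). Integrating over $y<x$ gives (28).

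For (29), set

$$\mu=\frac{\alpha m}T,\qquad J=\lfloor T/x\rfloor,\qquad\mu_+=\frac{\alpha m}{b_{T-2J}-\alpha}=\mu\,[1+O(1/x)].\tag{30}$$

Then $\mu=O(\eta_T)$, and $\mu^2J$ is of order $x$. Sum the probability of a visit over $d=m-k$, which runs through positive integers of one parity. By (17) this sum is at most $[1+O(\eta_T)]/(4\mu)$.

Conversely, during the first $J$ steps the mean reversed step below $m$ is at least $-\mu_+$, and no killing precedes the visit if $d\le T/4$. Summing (21) shows that visits within $J$ steps already contribute $[1+O(1/x+\eta_T)]/(4\mu)$. For these visits, (19) and Hölder continuity give

$$r_Tg_\rho(m)=(2/w_T)\big[f(m/w_T)+O(x^{-1/2}+\eta_T)\big].$$

The other visits are covered by (18), and (29) follows.

By its definition, $\Psi$ is convex and non-increasing. Since $t^{-\alpha}-1\ge\alpha v(t)$, it is at most $1/(2\alpha x)$. Once differentiability is known, it follows that $\Phi\ge1$ and $\Phi(\infty)=1$.

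*The probability that a record stands.* Let $m\to\infty$ with $T/m^2\to h\in(0,\infty]$, where $h=\infty$ is allowed only for $\alpha>1/2$. Let $u_h(t,y)$ be the probability that the process (11), started from $y<1$ at time $t$, remains below $1$ until time $h$.

This function is a bounded solution of

$$\partial_tu+(\alpha y/t)\,\partial_yu+\tfrac12\partial_y^2u=0$$

that vanishes continuously at $y=1$. Such a solution of a parabolic equation with smooth coefficients is smooth up to the flat boundary $y=1$, for $0<t<h$ [19]. We claim that

$$m\,q_{n,T}(m)\to Q_h(t)\equiv-\partial_yu_h(t,1)\qquad\text{when }n/m^2\to t\in(0,h).\tag{31}$$

Fix small $a,\varepsilon>0$ and put $\lambda=\lfloor am\rfloor$. Let $\theta$ be the number of steps the walk needs to go from $m$ to either $m+1$ or $m-\lambda$. In this strip the mean step is $O(1/m)$. By (22), the lower exit has probability $[1+O(a)]/(\lambda+1)$.

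The quantity $(m+1-\Delta)^2$ increases on average by at least $1/2$ per step in the strip. Optional stopping therefore gives $\langle\theta\rangle\le C\lambda$, so that $P(\theta>\varepsilon m^2)\le Ca/(\varepsilon m)$.

After a lower exit at a time $t'm^2$, with $t'\in[t,t+\varepsilon]$, the probability of not exceeding $m$ converges uniformly to $u_h(t',1-a)$, by (11). The limiting event has null boundary. This is because $X$ crosses a level immediately on reaching it, while $X_h\ne1$ for finite $h$, and $\lim s^{-\alpha}X_s\ne0$ for infinite $h$, almost surely.

Every limit point of $mq_{n,T}(m)$ thus lies between the minimum and the maximum over $t'$ of

$$[1+O(a)]\,u_h(t',1-a)/a+O(a/\varepsilon).$$

Letting $a\to0$ and then $\varepsilon\to0$ proves (31).

*The range $m=O(\sqrt T)$.* Let $\nu_m$ be the law of $\tau_m/m^2$, multiplied by $w_{m^2}/m$. On compact subsets of $(0,\infty)$ it converges to a measure $\nu$ without atoms. For $\alpha<1/2$ this follows from (11), and $\nu$ is the law of the first passage of $X$ to $1$.

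For $\alpha\ge1/2$, use $P(\tau_m>n)=P(\Delta_n<m)-B_n(m)$. Symmetry, (12) and (28) give, for $m/\sqrt n\to x$,

$$P(\tau_m>n)=\frac12+\frac{\sqrt n}{w_n}f(0)\,\big[x-\Psi(x)+o(1)\big].\tag{32}$$

Consequently $\nu((t_1,t_2])=H(t_1)-H(t_2)$, with the continuous function

$$H(t)=f(0)\big[t^{-\alpha}-t^{1/2-\alpha}\Psi(t^{-1/2})\big].$$

Insert (31) into (23), and discard the terms identified after (25). The result is

$$w_{m^2}P_T(m+1)\to\Lambda(h)\equiv\int_0^hQ_h(t)\,\nu(dt).\tag{33}$$

This holds along every sequence with $T/m^2\to h$. A diagonal argument therefore shows that $\Lambda$ is continuous, including at $h=\infty$ when $\alpha>1/2$. The convergence is also uniform for $h$ in compact sets.

To identify $\Lambda$, sum (33) over $x_1\sqrt T\le m<x_2\sqrt T$. For $\alpha<1/2$, comparison with (11) shows that $\Lambda(x^{-2})/x$ is the density $\varphi(x)$. This proves the diffusive result.

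For $\alpha\ge1/2$ one has $w_{m^2}/w_T\to x^{2\alpha}$, and comparison with (32) gives

$$\int_{x_1}^{x_2}x^{-2\alpha}\Lambda(x^{-2})\,dx=f(0)\big[x-\Psi(x)\big]_{x_1}^{x_2}.$$

Thus $\Psi$ is continuously differentiable, and

$$\Lambda(x^{-2})=f(0)\,x^{2\alpha}\Phi(x).\tag{34}$$

This proves (5) when $M/\sqrt T$ has a finite positive limit.

For $\alpha>1/2$, put $\beta=2\alpha-1$ and $\gamma=\alpha/\beta$. Then $t^{-\alpha}=(1+\beta v(t))^\gamma$, and Brownian scaling gives

$$x^\beta\Psi(x)=\Big\langle\sup_{s\ge0}\big[W(s)-(x^{2\beta}+\beta s)^\gamma+x^{2\beta\gamma}\big]\Big\rangle.$$

As $x\downarrow0$, monotone convergence and a further rescaling show that this increases to $\beta^{-\alpha}\kappa_\alpha$. On the other hand, integrating (34) gives $x^\beta\Psi(x)\to\Lambda(\infty)/(\beta f(0))$. Hence

$$\Lambda(\infty)=\beta^{1-\alpha}\kappa_\alpha f(0)>0.$$

Taking $T=\infty$ in (33) proves (6). Taking $T$ finite and using (34) proves (5) when $M\to\infty$ and $M/\sqrt T\to0$.

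*The range $\sqrt T\ll m\le Kw_T$.* Here $\alpha\ge1/2$ and $x\to\infty$, and the notation (30) is retained. We first show that, uniformly for $T-J\le n\le T$ with $n\equiv m\pmod2$,

$$P(\tau_m=n)=\frac{2\mu}{w_T}\big[f(m/w_T)+o(1)\big].\tag{35}$$

Start the reversed walk from $Y_n=m$. Let $\mathcal E$ be the event that it first steps down and never revisits $m$. Let $\mathcal E_J\supset\mathcal E$ impose this only for the first $J$ steps. By (17) and (20),

$$\mu[1+o(1)]\le\hat P(\mathcal E)\le\hat P(\mathcal E_J)\le\tfrac12(1+\mu_+)\,s_{J-1}(-\mu_+)\le\mu[1+o(1)].$$

Equations (16) and (18), with the martingale property of $g_j(Y_j)$, therefore give

$$P(\tau_m=n)=r_n\hat E\big[g_{m-1}(Y_{m-1});\mathcal E\big]=r_n\hat E\big[g_{n-J}(Y_{n-J});\mathcal E_J\big]+o(\mu/w_T).$$

For any $\varepsilon>0$, Azuma's inequality bounds the probability that $|Y_{n-J}-m|>\varepsilon w_T$ by

$$2e^{-c\varepsilon^2w_T^2/J}\le2T^{-c\varepsilon^2x}=o(\mu).$$

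Now (19) proves (35).

For the forward factor, take $\lambda=\lceil m/\sqrt x\rceil$ and $\mu_-=\alpha(m-\lambda)/b_T\sim\mu$. Comparison with biased walks gives, for $j\le J$,

$$s_j(\mu_+)\le q_{T-j,T}(m)\le s_j(\mu_-)+C\mu e^{-cx^{3/2}}.$$

The last term sums to $o(1/\mu)$ over $j\le J$. By (20), $\sum_{j\le J}s_j(\mu_\pm)\sim1/\mu$. Since $s_j$ is monotone, the sums over even and odd $j$ differ by at most one. The terms with $n\ge T-J$ therefore contribute $[f(m/w_T)+o(1)]/w_T$ to (23).

By (24), the remaining terms contribute at most

$$\frac C{w_T}\Big[\mu\sum_{j>J}j^{-1/2}e^{-c\mu^2j}+\int_0^1xt^{-5/2}e^{-cx^2/t}dt\Big]=o(1/w_T).$$

Since $\Phi(\infty)=1$ and $f$ is bounded below on $[0,K]$, this proves (5) in the last range. Every admissible sequence of pairs $(M,T)$ has a subsequence in one of the ranges treated, so the stated uniformity follows.

As a check, putting $\alpha=1$ in the formulae gives $\kappa_1=1/2$, so that (6) reduces to the first part of (2). At $\alpha=2/3$ the curve in (6) is a parabola. The Airy series of Janson, Louchard and Martin-Löf [20] gives $\langle\sup_{s\ge0}[W(s)-s^2/2]\rangle=0.69552\ldots$, and hence

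$$P_\infty(M)\sim6^{-1/3}(0.69552\ldots)\,f(0)\,M^{-4/3}.$$

## 4. The mean number of records

Summing the identity $P(\tau_m\le T)=P(\Delta_T\ge m)+B_T(m)$ over $m$ gives

$$\langle M\rangle=1+\langle\Delta_T^+\rangle+\sum_{m\ge1}B_T(m).\tag{36}$$

Let $\alpha\ge1/2$ and $m_1=\lceil\sqrt T\rceil$. For $m<m_1$, a path counted by $B_T(m)$ either has its maximum in $[m,m_1)$ or is counted by $B_T(m_1)$. By (25) and (27),

$$B_T(m)\le C\sum_{m\le i<m_1}\frac1{w_{i^2}}+\frac{C\sqrt T}{w_T}.\tag{37}$$

From (27) and (37), the ranges $m<8\sqrt T$ and $m>w_T$ contribute $O(T/w_T)$ to (36). Between them, (29) and the Hölder continuity of $f$ give

$$\sum_{8\sqrt T\le m\le w_T}B_T(m)=\frac T{2\alpha w_T}\,[f(0)+o(1)]\log\frac{w_T}{\sqrt T}.$$

This proves (7).

Now let $\alpha>1/2$. Split the sum in (36) at $R\sqrt T$ and $KT^\alpha$, and divide it by $T^{1-\alpha}$. The bound (37) becomes $B_T(m)\le Cm^{1-2\alpha}$. By (27), (28) and dominated convergence, the first part tends to $f(0)\int_0^R\Psi(x)\,dx$. The last part is $O(K^{-2/3})$ by (27).

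Since $\eta_T\log T\to0$, equation (29) shows that the middle part equals

$$\frac{f(0)}{2\alpha}\Big[\big(\alpha-\tfrac12\big)\log T-\log R\Big]+\frac1{2\alpha}\int_0^K\frac{f(y)-f(0)\mathbf 1_{y<1}}y\,dy+O(R^{-1/2})+o(1).$$

Here $K>1$, and the constant in the $O(R^{-1/2})$ term may depend on $K$.

The integrals in (9) converge. For $\Psi$ this follows from $\Psi(x)=O(x^{1-2\alpha})$ at zero, and from $2\alpha x\Psi(x)=1+O(x^{-1/2})$ at infinity, which is a consequence of (28) and (29). For $f$ it follows from Hölder continuity and (12). One can therefore let $T$, then $R$, then $K$ tend to infinity.

It remains to expand $\langle\Delta_T^+\rangle$. From (1),

$$\langle\Delta_{n+1}^+\rangle=(1+\alpha/b_n)\langle\Delta_n^+\rangle+\tfrac12p_n(0).$$

Dividing by $a_{n+1}$, summing, and using (12) for even $n$, one obtains

$$\langle L^+\rangle-\frac{\langle\Delta_T^+\rangle}{a_T}=\sum_{n\ge T}\frac{p_n(0)}{2a_{n+1}}\sim\frac{f(0)}{4\alpha-2}\,T^{1-2\alpha}.$$

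Since $a_T=T^\alpha[1+O(1/T)]$, collecting terms proves (8) and (9).

Setting $\alpha=1$ in the logarithmic coefficient of (8) gives $f(0)/4$, only half the value in (2). The formulae indicate why. For $\alpha<1$ the logarithm comes entirely from levels $m\gg\sqrt T$. At $\alpha=1$ the function $\Psi(x)=1/(2x)$ is no longer integrable at zero, and the levels $1\ll m\ll\sqrt T$ supply the other half.

## 5. The duration of records

Let $1/2<\alpha<1$. Since $L$ has an even density, the total number of records is finite with probability $1/2$. The $r$-th record is set at time $\tau_{r-1}$ and has duration $l_r=\tau_r-\tau_{r-1}$. As $P(\tau_{r-1}<\infty)\to1/2$, equation (6) gives

$$P(l_r=\infty\mid\tau_{r-1}<\infty)\sim2(2\alpha-1)^{1-\alpha}\kappa_\alpha f(0)\,r^{-2\alpha}.$$

Let $\Theta$ be the time at which the record of unlimited duration is set, with $\Theta=\infty$ if there is none. Restrict the sum (23) to an interval of values of $n/m^2$. The proof of (33) then shows that, given exactly $M$ records in total, $\Theta/M^2$ converges in law to

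$$Q_\infty(t)\,\nu(dt)/\Lambda(\infty).$$

Thus a final record of rank $M$ is set at a time of order $M^2$. This is much later than the time of order $M^{1/\alpha}$ at which a walk with $L>0$ reaches the same level.

The unconditional tail of $\Theta$ follows as well. By (24) and (25),

$$\sum_{j>n}P(\tau_m=j)\,q_{j,\infty}(m)\le C\min(m^{-2\alpha},n^{-\alpha}).$$

For $m/\sqrt n\to x$, this sum multiplied by $m^{2\alpha}$ tends to $\int_{x^{-2}}^\infty Q_\infty\,d\nu$. Summing over $m$ by dominated convergence gives

$$P(n<\Theta<\infty)\sim\frac{n^{1/2-\alpha}}{2\alpha-1}\int_0^\infty t^{\alpha-1/2}Q_\infty(t)\,\nu(dt),$$

where the integral is finite and positive. The exponent is the same as that found in [15] for the last return to the origin.

## 6. Conclusions

The large-time distribution of the number of records has been determined across the transition from weak to strong step correlations. For $\alpha<1/2$ it has the single scale $\sqrt T$. For $\alpha\ge1/2$ it factorizes as in (5), into the density of the end point and a crossover function that does not depend on $N$. For $\alpha>1/2$ the crossover function matches onto the saturation law (6), whose exponent varies continuously with $\alpha$. The exact reversal formula (26) replaces the reflection principle used at $\alpha=1$.

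The results are asymptotic. They do not give a closed form for $P_T(M)$ at finite $T$, or for $P_\infty(M)$ at fixed $M$, and the constants $f(0)$ and $\kappa_\alpha$ are not evaluated in elementary terms for general $\alpha$. Other natural problems are the range $M\ll\sqrt T$ for $\alpha\le1/2$, and the crossover between (8) and (2) as $\alpha\to1$.
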